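\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MSA}{MSA}
\DeclareMathOperator{\codeg}{codeg}

\begin{document}

\title{Minimal Spanning Acycles and the Fundamental Group of Random Euclidean Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give independent weights to the triangles of the \v Cech or Vietoris--Rips complex of a Poisson process on $\R^d$, $d\ge2$. We prove that, as the intensity and the window grow, the lightest spanning subcomplex with the correct fundamental group has asymptotically the same weight as the minimal spanning acycle over any field, and we give a formula for the limit. Apart from a vanishing fraction of its faces, the minimal spanning acycle is collapsible and does not depend on the field. These results rest on a percolation theorem: in infinite volume and at high intensity, loops become null-homotopic at asymptotically the same time as they become null-homologous. In the mean-field model the two times differ by a power of the number of vertices. The proof starts from a rare simply connected region and spreads its triviality through space by means of a moving droplet.
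\end{abstract}

\maketitle

\section{Introduction}

The weight of a random minimal spanning tree is understood through percolation. An edge belongs to the tree exactly when its endpoints are not joined by lighter edges. On the complete graph this observation, combined with the theory of random graphs, gives Frieze's limit $\zeta(3)$ \cite{Frieze}. On a Poisson process in $\R^d$, percolation estimates lie behind the central limit theorems of Alexander \cite{Alexander} and Kesten and Lee \cite{KL}. Skraba and Yogeshwaran \cite{SY} extended the central limit theorem to minimal spanning acycles, the homological analogue of minimal spanning trees. They named the absence of a percolation theory in higher degrees as the main obstacle and went around it by an algebraic argument. That argument does not say when a given cycle gets filled, or what the limiting weight is.

There is also a second analogue of a spanning tree. One dimension up, connectedness may be read as the vanishing of $H_1$ or as the vanishing of $\pi_1$. The first reading gives a matroid, and the second does not. In the mean-field model the two behave very differently \cite{BHK,LP}. The aim of this article is to determine when loops are filled, in both senses, in a Poisson complex of high intensity with independent triangle weights. We find that in Euclidean space the two answers agree.

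Section \ref{s:main} describes the model, states the results and compares them with earlier work. Section \ref{s:prelim} collects preliminaries. The proofs are in Section \ref{s:proofs}, which opens with a sketch in a simplified setting.

\subsection{Model and main results}\label{s:main}

\subsubsection*{\bf Randomly weighted Poisson complexes.}
Fix $d\ge2$. For $x,y,z\in\R^d$, let $\rho(x,y,z)$ be either the diameter of the smallest ball containing the three points (the \v Cech case) or the largest distance between them (the Vietoris--Rips case). Let $\cP$ be a stationary Poisson process of intensity $\lambda$. Let $\K$ be the $2$-complex on $\cP$ whose edges are the pairs with $|x-y|\le1$ and whose triangles are the triples with $\rho\le1$.

Given $\cP$, the triangles receive independent exponential weights $w(\sigma)$ with mean $\lambda$. We write $\K(c)$ for the $1$-skeleton of $\K$ together with the triangles of weight at most $c$. With this scaling, the mean number of triangles of $\K(c)$ on an edge is of order $c$. The restriction of $\K$ to the points in a set $\Lambda$ is $\K_\Lambda$. For the window $W_n=[-n^{1/d}/2,n^{1/d}/2]^d$ we write $\K_n$.

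\subsubsection*{\bf Two minimization problems.}
Let $\F$ be a field. A \emph{spanning acycle} of $\K_n$ is a set of triangles whose boundaries form a basis of the boundary group $B_1(\K_n;\F)$; see \cite{Kalai,HS,STY}. The one of least total weight is denoted by $\MSA_n^\F$.

Call a set $T$ of triangles \emph{$\pi_1$-spanning} if the boundary of every triangle of $\K_n$ is null-homotopic in the union of $T$ and the $1$-skeleton. Equivalently, the inclusion of this union in $\K_n$ is an isomorphism on fundamental groups. If $\log n=o(\lambda)$, then $\K_n$ is simply connected with high probability (Lemma \ref{l:grid}), and the condition then says that the union is simply connected. Let $\mathbf W_n$ be the least total weight of a $\pi_1$-spanning set. Such a set contains a spanning acycle, so
\begin{equation}\label{e:trivial}
\mathbf W_n\ge w(\MSA_n^\F).
\end{equation}

\subsubsection*{\bf A variational problem.}
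Let $\omega$ be the volume of the unit ball, and put
\[
v=\frac16\iint\1[\rho(0,y,z)\le1]\,dy\,dz,\qquad \psi(q)=q+(1-q)\log(1-q),\quad 0\le q\le 1.
\]
Per unit volume, $\K$ has on average $\lambda^2\omega/2$ edges and $\lambda^3v$ triangles. For an even measurable function $q:\R^d\to[0,1]$ that vanishes outside the unit ball, set
\[
\cE_c(q)=\frac c6\iint\1[\rho(0,y,z)\le1]\,q(y)q(z)q(y-z)\,dy\,dz-\frac12\int\psi(q(y))\,dy .
\]
Define
\[
Z(c)=\sup_q\cE_c(q),\qquad c_*=\sup\{c:Z(c)=0\},\qquad \mathfrak m=\int_0^\infty c\,\big(v-Z'(c)\big)\,dc .
\]
The function $Z$ is convex, with $Z(0)=0$ and $0\le Z'\le v$.

\subsubsection*{\bf Percolation and limit theorems.}
Let $\lambda^3\theta^\pi_\lambda(c)$ be the expected number of triangles of $\K$ with centroid in $[0,1)^d$ whose boundary is null-homotopic in $\K(c)$. Define $\theta^\F_\lambda(c)$ in the same way, with ``null-homologous over $\F$'' in place of ``null-homotopic''. Then $0\le\theta^\pi_\lambda\le\theta^\F_\lambda\le v$. These functions play the role of the probability that the endpoints of an edge are connected.

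\begin{theorem}\label{t:perc}
For every field $\F$ and every $c>0$ at which $Z$ is differentiable,
\[
\lim_{\lambda\to\infty}\theta^\pi_\lambda(c)=\lim_{\lambda\to\infty}\theta^\F_\lambda(c)=Z'(c).
\]
Both limits also hold in $L^1(0,\infty)$ after subtracting $v$ from each side. Moreover $0<c_*<\infty$, the limit is zero for $c<c_*$, and it jumps to a positive value at $c_*$.
\end{theorem}

In the next two theorems, $\lambda$ and $n$ tend to infinity with no relation between them.

\begin{theorem}\label{t:weight}
For every field $\F$,
\[
\lim_{\lambda,n\to\infty}\frac{\E\,\mathbf W_n}{\lambda^2n}=\lim_{\lambda,n\to\infty}\frac{\E\,w(\MSA^\F_n)}{\lambda^2n}=\mathfrak m\in(0,\infty).
\]
In particular, by \eqref{e:trivial}, $(\mathbf W_n-w(\MSA^\F_n))/(\lambda^2n)\to0$ in $L^1$.
\end{theorem}

\begin{theorem}\label{t:coll}
There are random sets $A=A_{\lambda,n}$ of triangles of $\K_n$ such that the union of $A$ and the $1$-skeleton collapses onto a graph and, for every field $\F$,
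\[
\lim_{\lambda,n\to\infty}\frac{\E\,|A\,\triangle\,\MSA^\F_n|}{\lambda^2n}=0 .
\]
\end{theorem}

These results should be compared with the Linial--Meshulam complex, in which each triangle on $N$ vertices is present with probability $p$. That complex has three distinct transitions.
\begin{itemize}
\item Collapsibility is lost at $p\approx2.455/N$ \cite{ALLM,AL}.
\item The fraction of triangles whose boundary is null-homologous over $\R$ jumps at $p\approx2.754/N$, by a theorem of Linial and Peled \cite{LP}.
\item The boundary of a given triangle is still not null-homotopic at $p=N^{-1/2-\delta}$, by a theorem of Babson, Hoffman and Kahle \cite{BHK}.
\end{itemize}
Benjamini, Lubetzky and Peled \cite{BLP} studied the lightest fillings of a single loop in the mean-field setting. A small cube of $\K(c)$ is itself a Linial--Meshulam complex with $p$ of order $1/N$, far below the third threshold. Nevertheless, Theorems \ref{t:perc} and \ref{t:coll} show that in $\R^d$ one function $Z$ governs homotopy, homology and collapses.

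The mean-field counterpart of $Z$ is $\max_q(cq^3/6-\psi(q)/2)$, which becomes positive at the constant $2.754$ above. The limiting weight of the mean-field minimal spanning acycle was found by Hino and Kanazawa \cite{HK}, and the distribution of its face weights by Fraiman, Mukherjee and Thoppe \cite{FMT}. Both works concern homology. For Euclidean complexes, the laws of large numbers of Divol and Polonik \cite{DP} do not identify the limit. Homological percolation has mostly been studied through giant cycles on a torus or a manifold \cite{BS,DKS,Gorski}.

Our method borrows from several places. In coding theory, arranging a sparse linear system along a line lets an iterative decoder reach the optimal threshold. This is the \emph{threshold saturation} of Kudekar, Richardson and Urbanke \cite{KRU}; see also \cite{YJNP}. Our results can be read as a topological instance of it, and our last step is an area argument of the kind used in \cite{MMU}. Proving simple connectivity by repeatedly closing triangles is the idea of Kor\'andi, Peled and Sudakov \cite{KPS}. Growth from rare nuclei is familiar from bootstrap percolation \cite{AiL}, and the thresholds $\xi_{xy}$ below follow Sellke's construction for epidemics \cite{Sellke}.

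We should be clear about what is not proved. Our weights are independent, as in \cite{STY}, and the circumradius weights of \cite{SY} are not covered. We treat only two-dimensional acycles, since we use that the link of a vertex is a graph. The jump in Theorem \ref{t:perc} is a property of the limit, and we make no claim about a discontinuity at fixed $\lambda$.

\subsubsection*{\bf Discussion of proofs.}
Nearly all the work goes into the lower bound on $\theta^\pi_\lambda$.
\begin{enumerate}
\item Maximizing a discretized $\cE_c$ in a large box gives a finitely supported profile of edge densities that sustains itself. We call it a droplet (Section \ref{s:drop}).
\item Suppose a graph with these densities has only null-homotopic loops. Then it can be enlarged to one that also has the densities of the shifted droplet (Sections \ref{s:expl} and \ref{s:move}).
\item A Peierls argument shows that the droplet can travel to the origin from any distance (Proposition \ref{p:spread}).
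\item The droplet needs a simply connected region to start from. In infinite volume one exists by chance, at an enormous distance. In the optimization problem such regions can be bought at negligible cost (Section \ref{s:nuc}).
\item The integral of $v-\theta^\F_\lambda$ counts the faces of a spanning acycle and is therefore known. This forces equality in the bounds $\theta^\F_\lambda\ge\theta^\pi_\lambda\ge Z'-o(1)$ (Section \ref{s:final}).
\end{enumerate}

\section{Preliminaries}\label{s:prelim}

\subsection{Greedy algorithms}
In this subsection \emph{trivial} means either null-homotopic throughout or null-homologous over $\F$ throughout. Let $T_0$ be a set of triangles of $\K_n$ determined by $\cP$. \emph{Accept} a triangle if its boundary is not trivial in the complex formed by the $1$-skeleton, $T_0$ and the strictly lighter triangles of $\K_n$.

For homology with $T_0=\emptyset$, this is Kruskal's algorithm and the accepted set is $\MSA^\F_n$. For homotopy, induction on the weight shows that $T_0$ together with the accepted set is $\pi_1$-spanning.

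\begin{lemma}\label{l:greedy}
For measurable $\phi\ge0$,
\[
\E\sum_{\sigma\text{ accepted}}\phi(w(\sigma))=\frac1\lambda\int_0^\infty\phi(c)\,\E\,\#\{\sigma\in\K_n:\partial\sigma\text{ is not trivial in }T_0\cup\K_n(c)\}\,dc .
\]
The expectation inside the integral is at most $\lambda^3nve^{-c/\lambda}$.
\end{lemma}

\begin{proof}
Condition on $\cP$ and on all weights except $w(\sigma)$. Let $t\in[0,\infty]$ be the first $c$ at which $T_0$ and the other triangles of weight at most $c$ make $\partial\sigma$ trivial. Then $\sigma$ contributes $\int_0^t\phi(c)\lambda^{-1}e^{-c/\lambda}dc$ to each side. The bound holds because a triangle that is counted at time $c$ has weight greater than $c$.
\end{proof}

\subsection{Collapses}\label{s:core}
The \emph{core} of a finite $2$-complex is the largest set of triangles in which no edge is covered exactly once. The complex collapses onto a graph if and only if its core is empty.

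For bounded $\Lambda$, let $A(\Lambda)$ be the set of triangles $\sigma$ of $\K_\Lambda$ that are not in the core of $\K_\Lambda(w(\sigma))$. The core of $A(\Lambda)$ is empty, since its heaviest triangle would violate the definition. The support of a $2$-cycle lies in the core. Hence $A(\Lambda)$ is contained in the minimal spanning acycle of $\K_\Lambda$ over every field.

\subsection{Geometry of the complex}
Both choices of $\rho$ are symmetric, translation invariant and homogeneous of degree one. They satisfy $\rho(x,y,z)\ge\rho(x,y,y)=|x-y|$. Moving each of the three points by at most $r$ changes $\rho$ by at most $2r$. In particular, any three points in a ball of radius $1/2$ span a triangle.

Given a mesh $\eps$, put $Q_a=\eps(a+[0,1)^d)$ for $a\in\Z^d$. A \emph{block} is a $2\times\dots\times2$ array of these cubes.

\begin{lemma}\label{l:grid}
Let $\eps\le1/(3\sqrt d)$, and let $\Lambda$ be a cube made up of cubes $Q_a$, each containing a point of $\cP$. Let $H\subset\K_\Lambda$ contain the $1$-skeleton. Suppose that
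\begin{enumerate}
\item every loop with all its vertices in one block is null-homotopic in $H$;
\item every edge between $Q_a$ and $Q_b$ with $|a-b|_\infty\ge2$ lies in a triangle of $H$ whose third vertex is in $Q_{\lfloor(a+b)/2\rfloor}$.
\end{enumerate}
Then $H$ is simply connected. All triples in a block and all triples as in (2) are triangles of $\K$, so $\K_\Lambda$ itself is simply connected.
\end{lemma}

\begin{proof}
By (2) and induction on $|a-b|_\infty$, every loop is homotopic to one in which each edge lies in a block. Choose one point in each cube. By (1), the loop can be moved to the grid graph on the chosen points. Loops in this grid are generated by unit squares, which are null-homotopic by (1).

A block lies in a ball of radius $\eps\sqrt d$. The third vertex in (2) is within $\frac32\eps\sqrt d\le\frac12$ of the midpoint of the edge. This gives the last claim.
\end{proof}

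\section{Proofs}\label{s:proofs}

Section \ref{s:sketch} is an informal sketch and is not used later. Section \ref{s:drop} is deterministic. The probabilistic construction occupies Sections \ref{s:expl}--\ref{s:nuc}, and the theorems are deduced in Section \ref{s:final}. The positive constants $C,\beta,\gamma$ do not depend on $\lambda$ or $n$ and may change from line to line.

\subsection{Proof sketch without geometry}\label{s:sketch}
Take $N$ vertices, and let each triangle be present with probability $c/N$. Suppose that $G$ is a random-like graph of density $q$ whose loops are all null-homotopic. If two edges of a present triangle lie in $G$, then the third can be added to $G$ without spoiling this property. This rule reproduces the density if $q\le1-e^{-cq^2}$.

Now bring in a new vertex $x$. One edge $xy$ can be added for free, since it creates no loop. From it the rule spreads along the link of $x$ inside $G$, which is a random graph of mean degree $cq$. The same inequality says that this graph has a giant component of density at least $q$. So the new vertex becomes as well connected as the old ones.

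In the complete complex there is no way to obtain the first such $G$, and there are no further vertices to absorb. Euclidean space supplies both. What is needed there is a solution of the inequality that has bounded support.

\subsection{Droplets}\label{s:drop}
For $R\ge\sqrt d$, put $\eps=\eps(R)=(R+3+2\sqrt d)^{-1}$. Then $\eps\le1/(3\sqrt d)$, and
\begin{equation}\label{e:adm}
\rho(a,b,f)\le R+3\quad\Longrightarrow\quad\rho\le1\text{ on }Q_a\times Q_b\times Q_f .
\end{equation}
Write $\kappa(a,b,f)=\1[\rho(a,b,f)\le R]$.

\begin{definition}\label{d:drop}
A \emph{$c$-droplet} consists of a range $R\ge\sqrt d$, a size $N$, and a symmetric function $u\ge0$ of two variables in $\{0,\dots,N-1\}^d$ such that, with $q=1-e^{-u}$,
\begin{equation}\label{e:drop}
u(a,b)\le c\,\eps^d\sum_f\kappa(a,b,f)\,q(a,f)\,q(b,f)\qquad\text{for all }a,b.
\end{equation}
Its \emph{domain} is $\Lambda_u=[0,\eps N)^d$. Its \emph{support} is $S=\{a:u(a,b)>0\text{ for some }b\}$. Its \emph{density} is
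\[
\tau(u)=\frac{\eps^{2d}}{6N^d}\sum_{a,b,f}\kappa(a,b,f)\,q(a,b)\,q(a,f)\,q(b,f).
\]
\end{definition}

By \eqref{e:drop}, $u(a,b)>0$ implies $|a-b|\le R$.

\begin{lemma}\label{l:exist}
For $c>0$, the supremum of $\tau(u)$ over all $c_0$-droplets with $c_0<c$ is at least the left derivative $Z'(c-)$.
\end{lemma}

\begin{proof}
Let $Z_{R,N}(s)$ be the maximum, over symmetric $q$ with values in $[0,1]$, of
\[
\frac{s\,\eps^{2d}}{6N^d}\sum_{a,b,f}\kappa(a,b,f)q(a,b)q(a,f)q(b,f)-\frac{\eps^d}{2N^d}\sum_{a,b}\psi(q(a,b)).
\]
Since $\psi'(q)=-\log(1-q)$ is infinite at $1$, a maximizer has $q<1$. Where $q(a,b)>0$, the first-order condition is \eqref{e:drop} with equality, for $u=-\log(1-q)$ and parameter $s$. So a maximizer is an $s$-droplet.

We show that $Z_{R,N}\le Z$. View $q$ as a step function on $\Lambda^2$, where $\Lambda=[0,\eps N)^d$, and extend it by zero. For $|y|\le1$, let $t\mapsto q_t(y)$, $0<t<|\Lambda|$, be the decreasing rearrangement of $x\mapsto q(x,x+y)$. Put $q_t(y)=0$ for $|y|>1$. Each $q_t$ is even. If $\rho(0,y,z)\le1$, the layer-cake formula gives
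\[
\int q(x,x+y)\,q(x,x+z)\,q(x+y,x+z)\,dx\le\int_0^{|\Lambda|}q_t(y)q_t(z)q_t(y-z)\,dt .
\]
Rearrangement preserves the integral of $\psi(q)$ for each $|y|\le1$. Together with \eqref{e:adm}, this gives $|\Lambda|Z_{R,N}(s)\le\int_0^{|\Lambda|}\cE_s(q_t)\,dt\le|\Lambda|Z(s)$.

Conversely, $\cE_s$ is continuous in $L^1$, so the supremum defining $Z(s)$ may be taken over continuous functions $p$. Choosing $q(a,b)=p(\eps(a-b))$ gives Riemann sums for $\cE_s(p)$. Hence $\liminf_{R}\liminf_{N}Z_{R,N}(s)\ge Z(s)$.

Now let $s<c_0<c$, and let $u$ come from a maximizer at $c_0$. Then
\[
(c_0-s)\,\tau(u)\ge Z_{R,N}(c_0)-Z_{R,N}(s)\ge Z_{R,N}(c_0)-Z(s).
\]
Let $N\to\infty$, then $R\to\infty$, and then $s,c_0\uparrow c$.
\end{proof}

One further droplet will control large $c$. Take $R=3+4\sqrt d$, $N\ge3/\eps$ and $u^\circ(a,b)=\1[|a-b|\le R]$. The term $f=a$ in \eqref{e:drop} shows that $u^\circ$ is a $3\eps^{-d}$-droplet. Suppose that $x\in Q_a$ and $y\in Q_b$ lie in its domain, $|x-y|\le1$, and $Q_f$ contains their midpoint. Then
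\begin{equation}\label{e:full}
u^\circ(a,f)=u^\circ(b,f)=1\qquad\text{and}\qquad\rho(x,y,z)\le1\text{ for all }z\in Q_f .
\end{equation}

\subsection{Growing a graph with trivial loops}\label{s:expl}
In this subsection and the next, fix a nonzero $c_0$-droplet $u$ and a number $c_1>c_0$. Constants may depend on both, and $\lambda$ is large. Put $h=c_1/\lambda$. Let $u_0$ be the least positive value of $u$, and let $q_0=1-e^{-u_0}$.

We reveal $\K(c_1)$ gradually. Given $\cP$, give each pair $xy$ of points its own infinite sequence of independent coins with success probability $1-e^{-h}$. Let $\xi_{xy}$ be $h$ times the index of the first success. To \emph{test} a triangle \emph{for} its edge $xy$ means to read the next unused coin of $xy$, and to put the triangle in $\K(c_1)$ if and only if that coin is a success.

No triangle will be tested twice, and the choice of each test will depend only on $\cP$ and the earlier outcomes. Triangles that are never tested are decided by fresh coins. So $\K(c_1)$ has the correct law.

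We maintain a finite set of \emph{attached} points, a subgraph $G$ of $\K$ on these points, and a set of \emph{dead} edges. There are two operations.

\subsubsection*{\bf Closing.}
Suppose that an untested triangle has two edges in $G$, and its third edge is neither in $G$ nor dead. Test it for the third edge, and add that edge to $G$ if the test succeeds. Repeat until no such triangle is left. We then call $G$ \emph{closed}.

\subsubsection*{\bf Attaching.}
Let $a\in S$, $t\in\Z^d$, and let $e$ be a unit lattice vector. Suppose that all points in the cubes indexed by $S+t$ are attached, and that $x\in Q_{a+t+e}$ is not. A \emph{candidate of type $b$}, where $u(a,b)>0$, is a point of $Q_{b+t}$ that lies in fewer than $\lambda^{3/4}$ dead edges when the operation begins.

Fix $\delta>0$ with $(1-3\delta)c_1\ge(1+\delta)c_0$. We carry out the operation only if the following condition holds.
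\begin{itemize}
\item[(D)] For all types $b$ and $f$, there are at least $(1-\delta)\lambda\eps^d$ candidates of type $b$. Each has at least $(1-\delta)\lambda\eps^dq(b,f)$ neighbours in $G$ among the candidates of type $f$.
\end{itemize}

The operation is a sequence of \emph{trials}. A candidate $y$ is \emph{fresh} if $xy$ is neither dead nor marked. A trial starts by marking $xy$ for one fresh candidate $y$, and it then processes the marked edges one at a time. To process $xy$, with $y$ of type $b$, consider every fresh candidate $z$ such that $yz\in G$ and the type $f$ of $z$ satisfies $\kappa(a,b,f)=1$. Test $xyz$ for $xz$, and mark $xz$ if the test succeeds. These triples are triangles of $\K$ by \eqref{e:adm}.

If the number of marked edges reaches $\delta q_0\lambda\eps^d/2$, add them all to $G$, declare $x$ attached, and close $G$. If all marked edges have been processed before this happens, they become dead and a new trial starts. The attachment \emph{fails} if more than $\sqrt\lambda$ edges at $x$ have died. In that case $x$ is never used again.

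\medskip

Each edge added to $G$ is either the first edge at a new vertex or the third edge of a triangle of $\K(c_1)$. Hence:
\begin{equation}\label{e:flat}
\parbox{0.85\textwidth}{if all loops of $G$ are null-homotopic in a complex that contains the successfully tested triangles, then this remains true after either operation.}
\end{equation}

No triangle is tested twice. Indeed, no triangle at $x$ is tested before the attachment of $x$. During that attachment, $xyz$ can be tested only when the first of $xy$ and $xz$ is processed. Closing uses only untested triangles.

Let $\codeg(x,y)$ be the number of triangles $xyz$ of $\K$ with $xz,yz\in G$. When $G$ is closed,
\begin{equation}\label{e:sellke}
\xi_{xy}\le h\codeg(x,y)\quad\Longrightarrow\quad xy\text{ is in }G\text{ or is dead.}
\end{equation}
To see this, suppose that $xy$ is neither. Then it has never been marked, and no test for it has succeeded. Each of the $\codeg(x,y)$ triangles has been tested. It was tested for $xy$, because the other two edges of a tested triangle are marked or in $G$ at the time of the test. So the first $\codeg(x,y)$ coins of $xy$ are failures.

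\begin{lemma}\label{l:attach}
Given $\cP$ and all earlier outcomes, an attachment for which (D) holds fails with probability at most $Ce^{-\beta\sqrt\lambda}$.
\end{lemma}

\begin{proof}
Give the edge from $x$ to a candidate of type $b$ the mass $q(a,b)\in[q_0,1]$. When an edge is about to be processed, at most $\delta q_0\lambda\eps^d$ candidates are not fresh. So processing an edge of mass $\mu=q(a,b)$ marks a total mass $X$ that is a sum of independent variables in $[0,1]$, with mean at least
\[
(1-3\delta)c_1\eps^d\sum_f\kappa(a,b,f)q(b,f)q(a,f)\ge(1+\delta)u(a,b)\ge(1+\delta)\mu .
\]
Choose $\alpha>0$ with $(1-e^{-\alpha})(1+\delta)\ge\alpha(1+\delta/2)$, and put $\beta=\alpha\delta q_0/2$. Since $\E e^{-\alpha X}\le\exp(-(1-e^{-\alpha})\E X)$, we get $\E e^{-\alpha(X-\mu)}\le e^{-\beta}$.

Let $Y_j$ be the marked but unprocessed mass after $j$ steps of a trial. Then $e^{\beta j-\alpha Y_j}$ is a supermartingale until the trial ends. If $J$ is the number of edges processed, it follows that
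\[
\E\big[e^{\beta J};\text{ the trial dies}\big]\le e^{-\alpha q_0}.
\]
So the first $k$ trials all die, with total size above $\sqrt\lambda$, with probability at most $e^{-k\alpha q_0-\beta\sqrt\lambda}$. Sum over $k$.
\end{proof}

\subsection{Moving a droplet}\label{s:move}
Regard $\Z^2$ as a coordinate plane of $\Z^d$, and put $M=N+1$. To a \emph{site} $i\in\Z^2$ we assign the square of \emph{positions} $\Omega_i=2Mi+\{0,\dots,M-1\}^2$. We also assign the \emph{box} $B_i$, the union of the cubes $Q_k$ with $|k-2Mi|_\infty\le6M$. Note that $\Lambda_u\subset B_0$.

Say that a graph $G$ \emph{carries} $u$ if the following hold for all $a,b,f\in S$ and all distinct points $x\in Q_a$ and $y\in Q_b$, each up to an error of $C\lambda^{3/4}$:
\begin{itemize}
\item $Q_f$ contains at least $\lambda\eps^d$ points;
\item at least $\lambda\eps^dq(a,f)$ of them are neighbours of $x$ in $G$;
\item at least $\lambda\eps^dq(a,f)q(b,f)$ of them are neighbours of both $x$ and $y$ in $G$.
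\end{itemize}
In that case, by \eqref{e:adm},
\begin{equation}\label{e:count}
\#\{\text{triangles of }\K_{\Lambda_u}\text{ with all three edges in }G\}\ge\lambda^3|\Lambda_u|\big(\tau(u)-o(1)\big).
\end{equation}

\begin{prop}\label{p:spread}
Let $\ell\ge0$ and $i_0=(\ell,0)$. Let $\K^+$ be the union of $\K(c_1)$ and all triangles of $\K_{B_{i_0}}$. The following hold for all large $\lambda$, uniformly in $\ell$.
\begin{enumerate}
\item With probability at least $1-e^{-\gamma\sqrt\lambda}$, some subgraph of $\K$ carries $u$ and has all its loops null-homotopic in $\K^+$.
\item With probability at least $1-(\ell+1)e^{-\gamma\sqrt\lambda}$, the same holds with $\K^+$ restricted to $B_{(0,0)}\cup\dots\cup B_{(\ell,0)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Say that a pair $(k,l)$ of cube indices \emph{has level} $\alpha$ if $h\codeg(x,y)\ge\alpha$ for all distinct points $x\in Q_k$ and $y\in Q_l$. This property persists as $G$ grows. Put $\eta=c_0\eps^dq_0^2$. We grow a set $\Omega$ of positions, together with $G$, so that the following hold.
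\begin{itemize}
\item[(I1)] For $t\in\Omega$ and $a,b\in S$, the pair $(a+t,b+t)$ has level $u(a,b)$.
\item[(I2)] For adjacent $t,t'\in\Omega$ and $a\in S$, the pair $(a+t,a+t')$ has level $\eta$.
\end{itemize}

\emph{Step 1: the exploration.}
At the start, $\Omega=\Omega_{i_0}$ and only the site $i_0$ is \emph{reached}. The points in the cubes indexed by $S+\Omega$ are attached, and $G$ consists of all edges of $\K$ between them.

As long as there are a reached site $i$ and an unreached neighbour $j=i+e$, neither of them \emph{blocked}, take such a pair in breadth-first order and make an \emph{attempt}. The attempt extends $\Omega_i$ in direction $e$ by $2M$ rows of $M$ positions, so that it covers $\Omega_j$. It proceeds row by row, one position at a time. To add a position $t'=t+e$, where $t\in\Omega$, attach all unattached points of $Q_{a+t+e}$ for each $a\in S$. Then check (I1) and (I2) for $t'$.

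The attempt stops and \emph{fails} in any of the following cases: one of its cubes has more than $2\lambda\eps^d$ points; (D) does not hold when needed; an attachment fails; or a check fails. Both $i$ and $j$ are then blocked. Otherwise $j$ becomes reached. All these decisions use only $\cP$ and the outcomes of tests.

The rectangles of positions of two attempts with no common site are more than $M$ apart, so the attempts use disjoint sets of cubes. In particular, no attempt uses a cube of an earlier failed attempt. This has two consequences for the points in the cubes of the current attempt. Each lies in at most $\lambda^{3/4}+1$ dead edges. Also, all these dead edges come from successful attachments, each of which created at most $\sqrt\lambda$ of them.

We shall also use the following property, which holds whenever $t'=t+e$ is about to be added:
\begin{equation}\label{e:down}
t''\in\Omega\ \text{ and }\ |t''-t'|_\infty\le N\quad\Longrightarrow\quad t''-e\in\Omega .
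\end{equation}
Indeed, no earlier attempt involved $j$, and every earlier attempt involving $i$ was completed. So $t''$ lies in the part of the strip already built, in $\Omega_i$, or in a complete square adjoining $\Omega_i$ in a direction orthogonal to $e$. In the last two cases it is not in the rear row of its square, since $N<M$.

\emph{Step 2: good sites.}
Call a site $i$ \emph{good} if the following hold for all cubes $Q_k\subset B_i$.
\begin{itemize}
\item[(G1)] The number of points in $Q_k$ differs from $\lambda\eps^d$ by at most $\lambda^{3/4}$.
\item[(G2)] For all distinct points $x,y\in B_i$ and all $\alpha,\alpha'\in[0,\infty]$, at least
\[
\lambda\eps^d(1-e^{-\alpha})(1-e^{-\alpha'})-3\lambda^{3/4}
\]
points $z\in Q_k\setminus\{x,y\}$ satisfy $\xi_{xz}\le\alpha$ and $\xi_{yz}\le\alpha'$.
\item[(G3)] For all disjoint sets $Y,Y'$ of at least $\lambda^{3/4}$ points of $B_i$, at least $q_0|Y||Y'|/2$ pairs in $Y\times Y'$ have $\xi\le u_0$.
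\end{itemize}
Given $\cP$, the variables $\xi$ are independent, and $\mathbb P(\xi\le\alpha)\ge1-e^{-\alpha}-h$. In (G2) it is enough to consider $\alpha,\alpha'\in h\Z\cap[0,\lambda]$, which leaves polynomially many events. In (G3) there are $e^{O(\lambda)}$ pairs of sets, each involving at least $\lambda^{3/2}$ variables. By the Poisson tail bound and Hoeffding's inequality, a site is good with probability at least $1-e^{-\gamma\sqrt\lambda}$. Sites with disjoint boxes are good independently.

Suppose that $i_0$ is good. Then (I1) and (I2) hold at the start, by (G1), \eqref{e:adm} and \eqref{e:drop}. Also $\K_{B_{i_0}}$ is simply connected by Lemma \ref{l:grid}. By \eqref{e:flat}, all loops of $G$ are null-homotopic in $\K^+$ at all times.

Call an attempt \emph{unlucky} if one of its attachments is carried out and fails. In Steps 3 and 4 we prove the following claim: \emph{if $i_0$ is good, an attempt that has a good endpoint and is not unlucky succeeds.}

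\emph{Step 3: raising levels.}
Consider such an attempt at a time when $G$ is closed. Let $Q_k$ and $Q_l$ be cubes of the attempt. Suppose that $(k,f)$ has level $\alpha_f$ and $(l,f)$ has level $\alpha'_f$, for some cubes $Q_f$ of the good box with $\rho(k,l,f)\le R+3$. Then \eqref{e:adm}, \eqref{e:sellke}, (G2) and the bound on dead edges show that
\begin{equation}\label{e:prop}
(k,l)\text{ has level }\ c_1\eps^d\sum_f(1-e^{-\alpha_f})(1-e^{-\alpha'_f})-O(\lambda^{-1/4}).
\end{equation}
Below, a \emph{positive level} is a positive constant that depends only on $u$ and $c_1$. For each new position we apply \eqref{e:prop} a bounded number of times, starting afresh from (I1) and (I2). So errors do not accumulate.

Let $t$ satisfy (I1), let $a\in S$, and let $k$ be a lattice neighbour of $a+t$. We show that each of the following statements implies the next.
\begin{itemize}
\item[(a)] $(k,a+t)$ has a positive level.
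\item[(b)] $(k,b+t)$ has a positive level for every $b$ with $u(a,b)>0$.
\item[(c)] $(k,b+t)$ has level $u(a,b)$ for every $b\in S$, and $(k,a+t)$ has level $\eta$.
\end{itemize}
To pass from (a) to (b), apply \eqref{e:prop} with the single cube $a+t$. This is allowed because $\rho(k,b+t,a+t)\le|a-b|+2\le R+2$.

Now assume (b). Then, for some constant $s\in(0,1]$, every pair $(k,b+t)$ has level $s\,u(a,b)$. Apply \eqref{e:prop} with the cubes $f+t$ for which $\kappa(a,b,f)=1$. Since $1-e^{-su}\ge s(1-e^{-u})$, inequality \eqref{e:drop} shows that $(k,b+t)$ has level $s(c_1/c_0)u(a,b)-o(1)$. So $s$ can be replaced by $\min\{1,(1+\delta)s\}$, and after boundedly many rounds $s=1$. One more application of \eqref{e:prop}, with a single cube $b+t$ such that $u(a,b)>0$, gives $(k,a+t)$ the level $\eta$. This is (c).

\emph{Step 4: adding a position $t'=t+e$.}
The cubes of the attempt are not overfull, by (G1). They meet $O(\lambda^{3/2})$ dead edges in total, so only $O(\lambda^{3/4})$ points are excluded from being candidates. Hence (D) follows from (I1) at $t$, \eqref{e:sellke}, (G1) and (G2). As the attempt is not unlucky, all attachments succeed.

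Fix $a\in S$ and put $k=a+t'$. We prove (c) for this $k$ in two cases.

Suppose first that the points of $Q_k$ were already attached. Then $k=a''+t''$ for some $a''\in S$ and $t''\in\Omega$, and $|t''-t'|_\infty\le N$. By \eqref{e:down}, $t''-e\in\Omega$. By (I2), the pair $(k,k-e)=(k,a+t)$ has level $\eta$. So (a) holds.

Suppose next that the points of $Q_k$ have just been attached, and let $x$ be one of them. It has a set $Y'$ of at least $\lambda/C$ neighbours in $G$ that lie in a single cube $Q_{f+t}$ with $u(a,f)>0$. For all but $\lambda^{3/4}$ points $y\in Q_{a+t}$, at least $q_0|Y'|/4$ points $z\in Y'$ satisfy $\xi_{yz}\le u_0$. Otherwise a set $Y$ of $\lceil\lambda^{3/4}\rceil$ exceptional points and the set $Y'\setminus Y$ would contradict (G3).

By (I1) and \eqref{e:sellke}, these edges $yz$ are in $G$ unless they are dead. So $h\codeg(x,y)\ge\alpha$ for every non-exceptional $y$, where $\alpha>0$ is a constant. By \eqref{e:sellke} again, $xy\in G$ for all but $O(\lambda^{3/4})$ of the points $y\in Q_{a+t}$ with $\xi_{xy}\le\alpha$.

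Now let $u(a,b)>0$ and let $z\in Q_{b+t}$. Apply (G2) to $x$ and $z$ in the cube $Q_{a+t}$. It gives
\[
h\codeg(x,z)\ge c_1\eps^d(1-e^{-\alpha})q_0-o(1).
\]
So (b) holds.

In both cases we obtain (c), for every $a\in S$. This includes (I2) for the pair $t,t'$. Next apply \eqref{e:prop} to $(a+t',b+t')$, using the cubes $f+t$ with $\kappa(a,b,f)=1$. This is allowed because $\rho(a+e,b+e,f)\le R+2$. By (c) and \eqref{e:drop}, the pair has level $(c_1/c_0)u(a,b)-o(1)$. So (I1) holds for $t'$.

It remains to check (I2) for the other neighbours of $t'$ in $\Omega$. By \eqref{e:down}, such a neighbour has the form $t'+e'$ with $e'\perp e$, and $t+e'\in\Omega$. Consecutive pairs in the sequence
\[
a+t',\quad a+t,\quad a+t+e',\quad a+t'+e'
\]
have level $\eta$. Two applications of \eqref{e:prop} give $(a+t',a+t'+e')$ a positive level. The implication from (a) to (c), used at the position $t'$, raises this level to $\eta$. The claim is proved.

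\emph{Step 5: percolation.}
Call a site \emph{bad} if it is not good or is an endpoint of an unlucky attempt. An attempt has $O(\lambda)$ attachments. By Lemma \ref{l:attach}, it is unlucky with conditional probability at most $e^{-\gamma\sqrt\lambda}$ given the past. Each pair of neighbouring sites is attempted at most once. So $m$ specified pairs are all unlucky with probability at most $e^{-\gamma m\sqrt\lambda}$.

Suppose that $m$ specified sites at mutual $\ell^\infty$-distance at least $7$ are all bad. Then at least half of them are not good, or at least half are endpoints of unlucky attempts. This has probability at most $C^me^{-\gamma m\sqrt\lambda/2}$.

The Peierls argument in $\Z^2$ now applies. With probability at least $1-e^{-\gamma\sqrt\lambda}$, for a smaller $\gamma$, the sites $i_0$ and $0$ are joined by a path of sites that are not bad. By the claim, no site on this path is ever blocked, so $0$ is reached. At that time (I1) holds for $t=0$. By \eqref{e:sellke}, (G1), (G2) and the bound on dead edges, $G$ carries $u$. This proves (1).

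For (2), explore only the sites $(\ell,0),\dots,(0,0)$ and use a union bound.
\end{proof}

For the droplet $u^\circ$ we can say more. Suppose that $G$ carries $u^\circ$ and is determined by $\cP$ and $\K(c_2)$, for some constant $c_2$. By \eqref{e:full}, every edge of $\K_{\Lambda_{u^\circ}}$ lies in at least $\beta\lambda$ triangles whose other two edges are in $G$. The weights are memoryless. So for $c\ge c_2$, given $\cP$ and $\K(c_2)$,
\begin{equation}\label{e:tail}
\parbox{0.85\textwidth}{the boundary of any given triangle of $\K_{\Lambda_{u^\circ}}$ is homotopic in $\K_{\Lambda_{u^\circ}}(c)$ to a loop of $G$, except with probability $3e^{-\beta(c-c_2)}$.}
\end{equation}

\subsection{Finding or buying a starting region}\label{s:nuc}

\begin{prop}\label{p:lower}
If $u$ is a $c_0$-droplet and $c>c_0$, then $\liminf_{\lambda\to\infty}\theta^\pi_\lambda(c)\ge\tau(u)$. Moreover, for all large $\lambda$ and all $c\ge0$,
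\begin{equation}\label{e:dom}
v-\theta^\pi_\lambda(c)\le Ce^{-\beta c}+r_\lambda(c),\qquad\text{where}\quad r_\lambda(c)=C\min\{e^{-\gamma\sqrt\lambda},e^{-c/\lambda}\}.
\end{equation}
\end{prop}

Note that $\int_0^\infty(1+c)\,r_\lambda(c)\,dc\to0$ as $\lambda\to\infty$.

\begin{proof}
We may assume that $u\ne0$. Choose $c_1\in(c_0,c)$. Given $\cP$, we can write $\K(c)$ as the union of $\K(c_1)$ and an independent copy $\K'$ of $\K(c-c_1)$.

The boxes $B_{(7k,0)}$, $k\ge0$, are disjoint. Call one of them \emph{crowded} if it has more than twice its expected number of points. Given $\cP$, a box that is not crowded has all its triangles in $\K'$ with probability at least some $p=p(\lambda)>0$. So there is a coupling with independent Bernoulli$(p)$ variables $V_k$, independent of $(\cP,\K(c_1))$, with the following property. If $V_k=1$, then the $k$th box is crowded or has all its triangles in $\K'$.

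Let $\ell=7\min\{k:V_k=1\}$. This is independent of $(\cP,\K(c_1))$. Hence Proposition \ref{p:spread}(1) applies to it, and the corresponding box is crowded with probability at most $e^{-\gamma\lambda}$. So, with probability at least $1-e^{-\gamma\sqrt\lambda}$, some graph carries $u$ and has all its loops null-homotopic in $\K(c)$. The first claim follows from \eqref{e:count} and stationarity.

For the second claim, apply this to $u^\circ$ at a fixed $c_2>3\eps^{-d}$, and use \eqref{e:tail}. Triangles with centroid in $[1,2)^d$ lie in $\Lambda_{u^\circ}$. The event that no such graph exists contributes at most $Ce^{-\gamma\sqrt\lambda}$ to $v-\theta^\pi_\lambda(c)$, by the Cauchy--Schwarz inequality. Finally, $v-\theta^\pi_\lambda(c)\le ve^{-c/\lambda}$ always holds.
\end{proof}

\begin{lemma}\label{l:buy}
Let $\Lambda$ be a cube of side $3$. For $\lambda\ge1$, there is a $\pi_1$-spanning set of $\K_\Lambda$ with expected weight at most $C\lambda^2$.
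\end{lemma}

\begin{proof}
Cut $\Lambda$ into cubes of a fixed side $\eps\le1/(3\sqrt d)$. If one of them has fewer than $\lambda\eps^d/2$ points, take all triangles. This event has exponentially small probability and contributes $O(1)$. Otherwise we arrange the two conditions of Lemma \ref{l:grid}.

For (1), list the points of a block as $x_1,\dots,x_m$. For each $j\ge3$, take the minimal spanning tree of the complete graph on $x_1,\dots,x_{j-1}$, where the edge $x_ix_{i'}$ has weight $w(x_ix_{i'}x_j)$. Add the cone from $x_j$ over this tree. The resulting complex is contractible and contains every edge of the block. By Frieze's theorem \cite{Frieze}, the expected weight of the minimal spanning tree of a complete graph with standard exponential weights is bounded. So each cone has expected weight $O(\lambda)$, and the block costs $O(\lambda^2)$.

For (2), take the lightest allowed triangle on each edge. Its expected weight is at most $2\eps^{-d}$, and the expected number of edges is $O(\lambda^2)$.
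\end{proof}

\subsection{Proofs of the main results}\label{s:final}

\begin{proof}[Proof of Theorem \ref{t:perc}]
Put $g=v-Z'$, $g^\pi_\lambda=v-\theta^\pi_\lambda$ and $g^\F_\lambda=v-\theta^\F_\lambda$. Then $g^\F_\lambda\le g^\pi_\lambda$. Lemma \ref{l:exist} and Proposition \ref{p:lower} give $\limsup_\lambda g^\pi_\lambda\le g$ almost everywhere. By \eqref{e:dom} and dominated convergence,
\begin{equation}\label{e:onesided}
\int_0^\infty(g^\F_\lambda-g)_+\,dc\le\int_0^\infty(g^\pi_\lambda-g)_+\,dc\longrightarrow0 .
\end{equation}
Taking $q$ to be the indicator of the unit ball gives $Z(c)\ge cv-\omega/2$. Therefore
\begin{equation}\label{e:area1}
\int_0^\infty g\,dc=\lim_{c\to\infty}\big(cv-Z(c)\big)\le\omega/2 .
\end{equation}

A null-homologous loop bounds a finite chain. So Lemma \ref{l:greedy} and dominated convergence show that, for fixed $\lambda$,
\[
\lim_{n\to\infty}\frac{\E|\MSA^\F_n|}{\lambda^2n}=\int_0^\infty g^\F_\lambda\,dc .
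\]
If an edge $xy$ has a point within $|x-y|/4$ of its midpoint, then it is the strictly longest edge of a triangle. Choose one such triangle for each such edge. Their boundaries are linearly independent over every field. By the Mecke formula,
\begin{equation}\label{e:area2}
\int_0^\infty g^\F_\lambda\,dc\ge\frac12\int_{|y|\le1}\Big(1-e^{-\lambda\omega(|y|/4)^d}\Big)dy\longrightarrow\omega/2 .
\end{equation}
Together, \eqref{e:onesided}--\eqref{e:area2} show that $g^\F_\lambda$ and $g^\pi_\lambda$ converge to $g$ in $L^1$. These functions are monotone, so they also converge at every point where $Z$ is differentiable. We also obtain $\int g=\omega/2$ and $g\le Ce^{-\beta c}$, so that $0<\mathfrak m<\infty$.

It remains to examine $c_*$. The bound $Z(c)\ge cv-\omega/2$ shows that $c_*<\infty$. Write $\cE_c(q)=cI(q)-\frac12\int\psi(q)$. We have $\psi(q)\ge q^2/2$ and $I(q)\le\|q\|_1\|q\|_2^2/6$. So $\cE_c(q)>0$ implies
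\[
\omega\ge\|q\|_1>\frac3{2c}\qquad\text{and}\qquad I(q)>\frac{\|q\|_2^2}{4c}\ge\frac{\|q\|_1^2}{4c\,\omega}\ge\frac9{16c^3\omega}.
\]
The first inequality gives $c_*\ge3/(2\omega)$. The second gives $Z(c+s)\ge9s/(16c^3\omega)$ for all $c>c_*$ and $s>0$. Letting $c\downarrow c_*$ shows that $Z'(c_*+)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weight}]
A loop that is not null-homologous in $\K(c)$ is not null-homologous in $\K_n(c)$. So Lemma \ref{l:greedy} gives
\[
\E\,w(\MSA^\F_n)\ge\lambda^2\big(n-O(n^{1-1/d})\big)\int_0^\infty c\,g^\F_\lambda(c)\,dc .
\]
By Theorem \ref{t:perc} and Fatou's lemma, the right side is at least $(\mathfrak m-o(1))\lambda^2n$. In view of \eqref{e:trivial}, it remains to bound $\E\mathbf W_n$ from above.

Fix a finite family $\mathcal U$ of nonzero droplets that includes $u^\circ$. Give each $u\in\mathcal U$ a number $c_1(u)$ larger than its parameter, and take $c_1(u^\circ)=4\eps^{-d}$. Let $D\ge1$ bound the diameters of the corresponding boxes $B_i$. For a large constant $L$, let $U$ be the set of points of $W_n$ within distance $4D$ of $\partial W_n$ or of a hyperplane $\{x_1=kL\}$, $k\in\Z$. Let $T_0$ be the set of triangles of $\K_n$ with a vertex in $U$.

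There are at most $(CD/L+o(1))n$ cubes of side $3$ in $W_n$ such that each triangle of $T_0$ lies in one of them. Apply Lemma \ref{l:buy} to each of these cubes. This gives a set $T_1$ of expected weight at most $(CD/L+o(1))\lambda^2n$ that makes the boundary of every triangle of $T_0$ null-homotopic.

Let $T_2$ be the set accepted by the homotopy greedy algorithm started from $T_0$. Then $T_1\cup T_2$ is $\pi_1$-spanning. Let $\lambda^3n\,\tilde g(c)$ be the expected number of triangles of $\K_n$ whose boundary is not null-homotopic in $T_0\cup\K_n(c)$. By Lemma \ref{l:greedy},
\[
\E\,w(T_2)=\lambda^2n\int_0^\infty c\,\tilde g(c)\,dc .
\]

Take $u\in\mathcal U$ and a translate of $\Lambda_u$ that meets $W_n\setminus U$. Translate the boxes $B_i$ along with it. Moving in the first coordinate direction, we find $\ell=O(L)$ such that $B_{(\ell,0)}\subset U$ and all the boxes $B_{(0,0)},\dots,B_{(\ell,0)}$ lie in $W_n$. All triangles in $B_{(\ell,0)}$ belong to $T_0$. So Proposition \ref{p:spread}(2) gives, with probability $1-O(Le^{-\gamma\sqrt\lambda})$, a graph that carries $u$ in this translate and whose loops are null-homotopic in $T_0\cup\K_n(c_1(u))$. In a translate contained in $U$, every triangle already belongs to $T_0$.

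Tile all but $o(n)$ of $W_n$ with translates of $\Lambda_u$, and use \eqref{e:count}. This gives
\[
\limsup_{\lambda,n\to\infty}\tilde g(c)\le v-\tau(u)\qquad\text{for }c\ge c_1(u).
\]
Using $u^\circ$ and \eqref{e:tail} in the same way, with overlapping translates, gives $\tilde g(c)\le Ce^{-\beta c}+O(L)\,r_\lambda(c)$. Here $C$ and $\beta$ do not depend on $L$ or on the rest of $\mathcal U$. Let $\lambda,n\to\infty$ and then $L\to\infty$. We obtain
\[
\limsup_{\lambda,n\to\infty}\frac{\E\mathbf W_n}{\lambda^2n}\le\int_0^\infty c\,\min\Big\{Ce^{-\beta c},\ v-\max_{u\in\mathcal U:\,c_1(u)\le c}\tau(u)\Big\}\,dc ,
\]
where an empty maximum is zero. By Lemma \ref{l:exist} and dominated convergence, the infimum of the right side over all $\mathcal U$ is at most $\mathfrak m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coll}]
Let $\Lambda=[0,L)^d$, and write $\chi=\1[\rho\le1]$. We first bound the core of $\K_\Lambda(c)$, using the branching process of \cite{ALLM,LP}.

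Add three points $x,y,z\in\Lambda$ and the triangle $xyz$. Explore outward from its edges for $j$ generations. As $\lambda\to\infty$, this exploration converges to a branching process in which an edge $x'y'$ receives new triangles $x'y'z'$ according to a Poisson process of intensity $c\chi(x',y',z')\,dz'$ on $\Lambda$. Indeed, a bounded number of steps meets a previously found vertex with probability $O(1/\lambda)$.

If $xyz$ is in the core, then each of its edges lies in a further triangle, each of whose two new edges lies in a further triangle, and so on for $j$ generations. In the branching process this has probability $p_j(x,y)p_j(x,z)p_j(y,z)$, where $p_0=1$ and
\[
p_{j+1}(x,y)=1-\exp\Big(-c\int_\Lambda\chi(x,y,z)\,p_j(x,z)\,p_j(y,z)\,dz\Big).
\]
The functions $p_j$ decrease to a fixed point $p$. Put
\[
v_L=\frac1{6L^d}\int_{\Lambda^3}\chi,\qquad \tau_L(c)=\frac1{6L^d}\int_{\Lambda^3}\chi(x,y,z)\,p(x,y)\,p(x,z)\,p(y,z).
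\]
By the Mecke formula and Fatou's lemma, for every $K>0$,
\begin{equation}\label{e:A}
\liminf_{\lambda\to\infty}\frac{\E|A(\Lambda)|}{\lambda^2L^d}\ge\int_0^K\big(v_L-\tau_L(c)\big)\,dc .
\end{equation}

The fixed point gives a droplet. Cut $\Lambda$ into cubes of side $\eps_0=L/N$. Put $R=1/\eps_0+2\sqrt d$ and $\eps=\eps(R)$. Let $u(a,b)$ be the supremum of $-\log(1-p)$ over the pair of cubes with indices $a$ and $b$. Then $u$ is a $c(\eps_0/\eps)^d$-droplet, and $\tau(u)\ge(\eps/\eps_0)^{2d}\tau_L(c)$. As $N\to\infty$, we have $\eps/\eps_0\to1$. So Proposition \ref{p:lower} and Theorem \ref{t:perc} give $\tau_L(c)\le Z'(c+)$.

We know that $v_L\to v$ and $\int g=\omega/2$. Hence the left side of \eqref{e:A} is at least $\omega/2-\delta_L$, where $\delta_L\to0$ as $L\to\infty$.

Now tile all but $o(n)$ of $W_n$ with translates $\Lambda_j$ of $\Lambda$, and put $A=\bigcup_jA(\Lambda_j)$. This set has an empty core. The minimal spanning acycle of $\K_{\Lambda_j}$ contains $A(\Lambda_j)$, by Section \ref{s:core}. By Kruskal's rule, it also contains every face of $\MSA^\F_n$ that lies in $\Lambda_j$. Its size is at most the number of edges in $\Lambda_j$, whose mean is at most $\lambda^2L^d\omega/2$. So the expected number of faces of $\MSA^\F_n\setminus A$ that lie in a single tile is at most $(\delta_L+o(1))\lambda^2n$.

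The expected number of triangles of weight at most $K$ that do not lie in a single tile is at most $K(v-v_L+o(1))\lambda^2n$. By Theorem \ref{t:weight}, the expected number of faces of $\MSA^\F_n$ of weight above $K$ is at most $(\mathfrak m+o(1))\lambda^2n/K$. Altogether,
\[
\limsup_{\lambda,n\to\infty}\frac{\E|\MSA^\F_n\setminus A|}{\lambda^2n}\le\delta_L+K(v-v_L)+\frac{\mathfrak m}K .
\]
These estimates are uniform in $\F$, by \eqref{e:trivial}. The boundaries of the triangles in $A$ are linearly independent, so $|A|\le|\MSA^\F_n|$. Hence $|A\setminus\MSA^\F_n|\le|\MSA^\F_n\setminus A|$. The theorem follows on letting $L$, and then $K$, grow slowly enough with $\lambda$ and $n$.
\end{proof}

\end{document}
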